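\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\hatR}{\widehat{\mathbb{R}}}
\newcommand{\hatC}{\widehat{\mathbb{C}}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\WP}{\operatorname{WP}_{\infty}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\brac}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the composition inequalities\\ for Loewner energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jordan curves can be composed by composing their conformal weldings. Mesikepp and Yang proved that $K$-quasicircles of finite Loewner energy satisfy
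$$I^L(\gamma\circ\eta)\le (4+K^2)^2\big(I^L(\gamma)+I^L(\eta)\big),$$
and that $I^L(\gamma^n)$ grows at exponential rate at most $\log(K^2+K^{-2})$. We give a short proof of both results, with the better constants $1+K^2$ and $\log K$.

The energy of a welding is the minimum of a quadratic expression on $H^{1/2}(\R)$. We check this by a change of variables, and then evaluate the expression at one test function. No approximation of curves is needed. The same argument recovers the comparison between the Loewner and welding energies. In a separate supplement we use a known determinant formula to show that $\sqrt{I^L}$ is subadditive.
\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

The Loewner energy $I^L$ of Rohde and Wang \cite{RW} is a M\"obius-invariant measure of how far a Jordan curve $\gamma\subset\hatC$ is from a circle. Let $f$ and $g$ be conformal maps from the upper and lower half-planes $\H$ and $\H^*$ onto the two sides of $\gamma$. When both maps fix $\infty$, Wang \cite[Thm.~1.1]{Wang} showed that
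\begin{align}\label{Eq:Wang}
I^L(\gamma)=\frac1\pi\int_{\H}\big|\nabla\log|f'|\big|^2\,dA+\frac1\pi\int_{\H^*}\big|\nabla\log|g'|\big|^2\,dA .
\end{align}
She also identified the curves of finite energy with the Weil--Petersson quasicircles studied in \cite{TT}.

These curves can be composed. The homeomorphism $h=g^{-1}\circ f$ of $\hatR$ is a \emph{conformal welding} of $\gamma$, and the other weldings of $\gamma$ are the maps $S\circ h\circ T$ with $S,T\in\PSL_2(\R)$. A quasicircle is determined up to M\"obius maps by any of its weldings, so we may write $I^L(h):=I^L(\gamma)$. Given weldings $h_\gamma$ and $h_\eta$ of two quasicircles, $\gamma\circ\eta$ is the quasicircle welded by $h_\gamma\circ h_\eta$, and $\gamma^n$ is the one welded by the $n$th iterate of $h_\gamma$. All statements below hold for every choice of weldings.

Mesikepp and Yang \cite{MY} bounded the energies of $\gamma\circ\eta$ and $\gamma^n$ in terms of those of the factors. Our aim is to obtain their bounds directly from \eqref{Eq:Wang}.

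\subsection{Two main inequalities}

A \emph{$K$-quasicircle} is the image of a circle under a $K$-quasiconformal map of $\hatC$.

\begin{thm}\label{Thm:Comp}
Let $\gamma$ be a $K_\gamma$-quasicircle and $\eta$ a $K_\eta$-quasicircle, both of finite Loewner energy. Then
\begin{align*}
I^L(\gamma\circ\eta)\le(1+K_\gamma^2)\,I^L(\gamma)+(1+K_\eta^2)\,I^L(\eta).
\end{align*}
\end{thm}

\noindent Since $1+K^2\le(4+K^2)^2$, this contains \cite[Thm.~1.1]{MY}.

\begin{thm}\label{Thm:Growth}
Let $\gamma$ be a $K$-quasicircle of finite Loewner energy. Then $I^L(\gamma^n)\le n^2K^{n-1}(1+K^2)\,I^L(\gamma)$ for all $n\ge1$. In particular,
\begin{align*}
\limsup_{n\to\infty}\frac{\log I^L(\gamma^n)}{n}\le\log K .
\end{align*}
\end{thm}

\noindent Since $K\le K^2+K^{-2}$, this contains \cite[Thm.~1.2]{MY}.

\subsubsection{Discussion and related results}

The proof in \cite{MY} compares $I^L$ with a rooted welding energy. The comparison rests on identities for certain cross terms \cite[Lem.~1.9]{MY}, which are proved for analytic curves and then extended by approximating a general curve with equipotentials. This extension is the long part. It uses a new formula for $I^L$, the convergence of the energies of equipotentials, the equivalence of several topologies on the Weil--Petersson class, and Smirnov's theorem on quasicircles. We need none of these, and we use no result of \cite{MY}.

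Apart from classical function theory, we quote only \eqref{Eq:Wang} and the qualitative description of finite-energy curves in Proposition~\ref{Prop:Background}. Both are also starting points of \cite{MY}.

Fan, Viklund, and Wang \cite[Cor.~1.13]{FVW} gave a second proof of a growth bound, with rate $\log K^2$ in our notation. They derive it from a formula for $I^L$ involving the inverse of a block of the composition operator. Alekseev, Shatashvili, and Takhtajan \cite{AST} expressed $I^L(\gamma\circ\eta)-I^L(\gamma)-I^L(\eta)$ through a cocycle when the curves are analytic.

\subsection{Proof approach: a minimum principle and a test function}

Let $\calH$ be the Hilbert space of real-valued locally integrable functions on $\R$, modulo constants, for which
\begin{align*}
\|u\|^2:=\frac1{2\pi^2}\iint_{\R^2}\frac{|u(x)-u(y)|^2}{|x-y|^2}\,dx\,dy<\infty .
\end{align*}
Let $\WP$ be the set of weldings of finite-energy curves that fix $\infty$. For $h\in\WP$ we take $f$ and $g$ to fix $\infty$, and we write $a$ and $b$ for the boundary values on $\R$ of $\log|f'|$ and $\log|g'|$. By the Douglas formula, \eqref{Eq:Wang} reads
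\begin{align}\label{Eq:ab}
I^L(h)=\|a\|^2+\|b\|^2 .
\end{align}
Our one tool is the following.

\begin{prop}\label{Prop:Min}
For $h\in\WP$ and $v\in\calH$,
\begin{align}\label{Eq:Min}
\|v\|^2+\|v\circ h+\log h'\|^2=I^L(h)+\|v-b\|^2+\|(v-b)\circ h\|^2 .
\end{align}
In particular, the left-hand side is at least $I^L(h)$.
\end{prop}

\noindent The statement is in essence due to Viklund and Wang: it is a boundary form of their cutting and welding identity \cite[Thms.~1.1 and~1.2]{VW}. We prove it directly, from the facts that $\arg f'$ and $\arg g'$ agree along the curve and that composition preserves the symplectic form on $\calH$.

The new step is to apply it to $h=h_1\circ h_2$ with $v=\log(h_1^{-1})'$. The two factors then separate, and we get
\begin{align*}
I^L(h_1\circ h_2)\le\|\log(h_1^{-1})'\|^2+\|\log h_2'\|^2 .
\end{align*}
The triangle inequality bounds each term on the right by the energy of the corresponding factor, up to the constant in Theorem~\ref{Thm:Comp}.

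\subsection{By-product I: the welding energy}

For $y\in\R$ let $T_y(x):=-1/(x-y)$, and let $T_\infty$ be the identity. For a welding $h$ and a root $y\in\hatR$, the map $h_y:=T_{h(y)}\circ h\circ T_y^{-1}$ fixes $\infty$. Set
\begin{align}\label{Eq:W}
W_h(y):=\tfrac12\|\log h_y'\|^2+\tfrac12\|\log(h_y^{-1})'\|^2
\end{align}
if $h_y$ and its inverse are locally absolutely continuous, and $W_h(y):=\infty$ otherwise. This is the rooted welding energy of \cite[\S3.3]{MY}. Indeed, the norm is M\"obius invariant, its square is twice the one used there, and
\begin{align*}
-\log h_y'(T_y(x))=\log\frac{(h(x)-h(y))^2}{h'(x)(x-y)^2},
\end{align*}
where a factor is omitted if it contains $y=\infty$ or $h(y)=\infty$. The same holds for $h^{-1}$ with root $h(y)$.

\begin{thm}\label{Thm:W}
If $h$ is a welding of a $K$-quasicircle $\gamma$, then for all $y\in\hatR$,
\begin{align*}
2\,I^L(\gamma)\le W_h(y)\le\tfrac12(3+K^2)\,I^L(\gamma).
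\end{align*}
\end{thm}

\noindent Both bounds sharpen those of \cite[Thm.~1.6]{MY}.

\subsection{By-product II: a constant independent of $K$}

As $K\to1$, the constant in Theorem~\ref{Thm:Comp} tends to $2$. One further known result, the determinant formula of Takhtajan and Teo, shows that $2$ works for every $K$.

\begin{thm}\label{Thm:Sqrt}
For curves $\gamma$ and $\eta$ of finite Loewner energy,
\begin{align*}
\sqrt{I^L(\gamma\circ\eta)}\le\sqrt{I^L(\gamma)}+\sqrt{I^L(\eta)} .
\end{align*}
Hence $I^L(\gamma\circ\eta)\le2\big(I^L(\gamma)+I^L(\eta)\big)$ and $I^L(\gamma^n)\le n^2I^L(\gamma)$.
\end{thm}

\noindent The constant $2$ is optimal (Remark~\ref{Rem:Sharp}). This settles the questions in \cite[\S1.2]{MY} on subadditivity, on a uniform constant, and on whether exponential growth occurs. Theorem~\ref{Thm:Sqrt} rests on a deeper input than our other results, and their proofs do not use it.

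\subsection{Organization}

Section~\ref{Sec:Prelim} recalls standard material. We prove Proposition~\ref{Prop:Min} in Section~\ref{Sec:Min}, and Theorems~\ref{Thm:Comp} and~\ref{Thm:Growth} in Section~\ref{Sec:Main}. Section~\ref{Sec:By} treats the by-products.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{The space $\calH$}

Write $U$ and $V$ for the Poisson extensions to $\H$ of $u,v\in\calH$. The Douglas formula says that
\begin{align*}
\brac{u,v}=\frac1\pi\int_\H\nabla U\cdot\nabla V\,dA .
\end{align*}
Every harmonic function with finite Dirichlet integral is the Poisson extension of its nontangential boundary values, which lie in $\calH$. The space $C_c^\infty(\R)$ is dense in $\calH$.

Let $Jv\in\calH$ be the boundary function of the harmonic conjugate of $V$. Define the bounded bilinear form
\begin{align*}
\omega(u,v):=\frac1\pi\int_\H dU\wedge dV .
\end{align*}
The Cauchy--Riemann equations give
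\begin{align}\label{Eq:CR}
\omega(u,Jv)=\brac{u,v}.
\end{align}
By Stokes' theorem, $\omega(u,v)$ can also be computed from any other extensions of $u$ and $v$ that have finite Dirichlet integral and are continuous on $\H\cup\hatR$.

\subsection{Curves of finite energy}

\begin{prop}\label{Prop:Background}
\leavevmode
\begin{enumerate}[$(i)$]
\item A bounded Jordan curve of finite Loewner energy is a rectifiable quasicircle \textup{(\cite{RW}, \cite[\S2]{VW})}.
\item An increasing homeomorphism $h$ of $\R$ belongs to $\WP$ if and only if it is locally absolutely continuous and $\log h'\in\calH$ \textup{(\cite{Shen,ST,STW}, with \cite{Wang})}.
\end{enumerate}
\end{prop}

If $h\in\WP$ welds $\gamma$, then $h^{-1}$ welds the mirror image $\overline\gamma$, with conformal maps $\overline{g(\bar z)}$ and $\overline{f(\bar z)}$. Passing to $h^{-1}$ therefore exchanges $a$ and $b$, and changes neither the energy nor the quasicircle constant. In particular $h^{-1}\in\WP$, so both $h$ and $h^{-1}$ send null sets to null sets.

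\subsection{The pullback operator}

The next lemma is classical; see \cite{Ahlfors} for the quasi-invariance of the Dirichlet integral and \cite{NS} for the invariance of $\omega$. We include the proof to fix the constant.

\begin{lemma}\label{Lemma:Pullback}
Let $h\in\WP$ weld a $K$-quasicircle. For $u,v\in\calH$ we have $u\circ h\in\calH$ and
\begin{align*}
\|u\circ h\|\le K\|u\|,\qquad \omega(u\circ h,v\circ h)=\omega(u,v).
\end{align*}
\end{lemma}

\begin{proof}
Write the curve as $\Phi(\hatR)$ with $\Phi$ a $K$-quasiconformal map, and let $j(z)=\bar z$. The map $\Phi\circ j\circ\Phi^{-1}$ fixes the curve pointwise and exchanges its sides. Thus
$$F:=j\circ g^{-1}\circ\Phi\circ j\circ\Phi^{-1}\circ f$$
is a $K^2$-quasiconformal self-map of $\H$ with boundary values $h$. For $u,v\in C_c^\infty(\R)$, the functions $U\circ F$ and $V\circ F$ are continuous extensions of $u\circ h$ and $v\circ h$. Changing variables gives
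\begin{align*}
\int_\H|\nabla(U\circ F)|^2\,dA&\le K^2\int_\H|\nabla U|^2\,dA,\\
\int_\H d(U\circ F)\wedge d(V\circ F)&=\int_\H dU\wedge dV .
\end{align*}
The Dirichlet principle and Stokes' theorem now give both claims for such $u$ and $v$. By density, $u\mapsto u\circ h$ extends to an operator on $\calH$ with both properties. This extension is still composition with $h$, because a convergent sequence in $\calH$ has a subsequence that converges a.e.\ after adding constants, and $h^{-1}$ preserves null sets.
\end{proof}

For $h_1,h_2\in\WP$, the composition $h_1\circ h_2$ is locally absolutely continuous and
\begin{align}\label{Eq:Chain}
\log(h_1\circ h_2)'=(\log h_1')\circ h_2+\log h_2'\qquad\text{a.e.}
\end{align}
Hence $h_1\circ h_2\in\WP$, by Lemma~\ref{Lemma:Pullback} and Proposition~\ref{Prop:Background}$(ii)$.

\section{The minimum principle}\label{Sec:Min}

We first record the real and imaginary parts of the chain rule for $f=g\circ h$.

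\begin{lemma}\label{Lemma:Boundary}
For $h\in\WP$, the following identities hold in $\calH$:
\begin{align*}
a=b\circ h+\log h',\qquad Ja=-(Jb)\circ h .
\end{align*}
\end{lemma}

\begin{proof}
The functions $\log f'(z)$ and $\overline{\log g'(\bar z)}$ are holomorphic in $\H$, with finite Dirichlet integral by \eqref{Eq:Wang}. So, up to additive constants, $\log f'$ and $\log g'$ have boundary values $a+iJa$ and $b-iJb$.

A bounded M\"obius image of the curve is rectifiable, by Proposition~\ref{Prop:Background}$(i)$. The theorem of F.~and M.~Riesz \cite[Thms.~3.11 and~3.12]{Duren} then shows that $f|_\R$ and $g|_\R$ are differentiable a.e., with derivatives equal to the nontangential limits of $f'$ and $g'$. Since $h^{-1}$ preserves null sets, we may differentiate $f=g\circ h$ along $\R$ to get
$$f'=(g'\circ h)\,h'\qquad\text{a.e.}$$
Comparing moduli gives the first identity. Comparing arguments shows that $w:=\frac1{2\pi}\big(Ja+(Jb)\circ h\big)$ is $\Z$-valued after adding a constant. Also $w\in\calH$, by Lemma~\ref{Lemma:Pullback}.

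Such a function is constant. Indeed, $|k|\le k^2$ for integers $k$, so
\begin{align*}
\int_0^\infty\Big\|\frac{w(\cdot+t)-w}{t}\Big\|_{L^1(\R)}\frac{dt}{t}\le\pi^2\|w\|^2<\infty .
\end{align*}
The difference quotients therefore tend to $0$ in $L^1$ along some sequence $t\to0$, and $w'=0$ as a distribution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Min}]
Put $\varphi:=v-b$. By \eqref{Eq:CR} and Lemmas~\ref{Lemma:Boundary} and~\ref{Lemma:Pullback},
\begin{align*}
\brac{\varphi\circ h,a}=\omega(\varphi\circ h,Ja)=-\omega\big(\varphi\circ h,(Jb)\circ h\big)=-\omega(\varphi,Jb)=-\brac{\varphi,b}.
\end{align*}
By Lemma~\ref{Lemma:Boundary}, the left-hand side of \eqref{Eq:Min} equals $\|b+\varphi\|^2+\|a+\varphi\circ h\|^2$. When we expand the squares the cross terms cancel, and \eqref{Eq:ab} finishes the proof.
\end{proof}

\section{Proof of the main inequalities}\label{Sec:Main}

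\subsection{The energy of a composition}

\begin{proof}[Proof of Theorem~\ref{Thm:Comp}]
Choose $S,T\in\PSL_2(\R)$ so that $h_1:=S\circ h_\gamma$ and $h_2:=h_\eta\circ T$ fix $\infty$. Then $h_1$, $h_2$, and $h_1\circ h_2$ lie in $\WP$ and weld $\gamma$, $\eta$, and $\gamma\circ\eta$.

Take $v:=\log(h_1^{-1})'$, so that $v\circ h_1+\log h_1'=0$. By \eqref{Eq:Chain},
$$v\circ(h_1\circ h_2)+\log(h_1\circ h_2)'=\log h_2' ,$$
and Proposition~\ref{Prop:Min} gives
\begin{align}\label{Ineq:Split}
I^L(h_1\circ h_2)\le\|\log(h_1^{-1})'\|^2+\|\log h_2'\|^2 .
\end{align}
Next, if $h\in\WP$ welds a $K$-quasicircle, then Lemmas~\ref{Lemma:Boundary} and~\ref{Lemma:Pullback}, the Cauchy--Schwarz inequality, and \eqref{Eq:ab} give
\begin{align}\label{Ineq:Log}
\|\log h'\|^2=\|a-b\circ h\|^2\le\big(\|a\|+K\|b\|\big)^2\le(1+K^2)\,I^L(h).
\end{align}
Apply \eqref{Ineq:Log} to $h_1^{-1}$ and $h_2$, and substitute in \eqref{Ineq:Split}.
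\end{proof}

\subsection{Growth under iteration}

We sum a geometric series, as in \cite{MY,FVW}. Cutting the iterate in the middle halves the exponent.

\begin{proof}[Proof of Theorem~\ref{Thm:Growth}]
Let $h$ be the chosen welding of $\gamma$, and pick $S_j\in\PSL_2(\R)$ with $S_j(\infty)=h^{-j}(\infty)$. Each $k_j:=S_{j-1}^{-1}\circ h\circ S_j$ lies in $\WP$ and welds $\gamma$, and $k_1\circ\cdots\circ k_n=S_0^{-1}\circ h^n\circ S_n$ welds $\gamma^n$.

Let $k$ be a composition of $p\le\lceil n/2\rceil$ of the maps $k_j^{\pm1}$. Induction using \eqref{Eq:Chain}, Lemma~\ref{Lemma:Pullback}, and \eqref{Ineq:Log} gives
\begin{align*}
\|\log k'\|^2\le(1+K+\cdots+K^{p-1})^2(1+K^2)I^L(\gamma)\le p^2K^{n-1}(1+K^2)I^L(\gamma).
\end{align*}
Now let $m:=\lfloor n/2\rfloor$, and apply \eqref{Ineq:Split} with $h_1=k_1\circ\cdots\circ k_m$ and $h_2=k_{m+1}\circ\cdots\circ k_n$. The claim follows because $m^2+(n-m)^2\le n^2$.
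\end{proof}

\section{Proofs of the by-products}\label{Sec:By}

\subsection{Comparison with the welding energy}

\begin{proof}[Proof of Theorem~\ref{Thm:W}]
Since $h_y$ also welds $\gamma$, by \eqref{Eq:W} we may assume $y=h(y)=\infty$. If $I^L(\gamma)=\infty$, then $W_h(\infty)=\infty$ by Proposition~\ref{Prop:Background}$(ii)$. So let $h\in\WP$.

For $v=\frac12\log(h^{-1})'$ we have $v\circ h+\log h'=\frac12\log h'$. Proposition~\ref{Prop:Min} then gives $I^L(\gamma)\le\frac12W_h(\infty)$. For the upper bound, take $v=0$ in \eqref{Eq:Min} for both $h$ and $h^{-1}$, and add:
\begin{equation*}
2W_h(\infty)=3I^L(\gamma)+\|b\circ h\|^2+\|a\circ h^{-1}\|^2\le(3+K^2)I^L(\gamma).\qedhere
\end{equation*}
\end{proof}

\subsection{Subadditivity of the square root}

Conjugate all weldings to the unit circle. In the orthonormal basis $(e^{ikt}/\sqrt k)_{k\ge1}$, $(e^{-ikt}/\sqrt k)_{k\ge1}$ of $H^{1/2}(\mathbb S^1;\C)/\C$, composition with a quasisymmetric $h$ and with its inverse have the matrices
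\begin{align}\label{Eq:Blocks}
C_h=\begin{pmatrix}X&Y\\ \overline Y&\overline X\end{pmatrix},\qquad
C_h^{-1}=\begin{pmatrix}X^*&-Y^t\\ -Y^*&X^t\end{pmatrix};
\end{align}
see \cite{NS,TT} or \cite[(1.9)]{FVW}. We quote the following consequence of \cite{TT} and \cite{Wang}, in the form given in \cite[Prop.~1.9]{FVW}.

\begin{prop}\label{Prop:Det}
If $h$ welds a curve of finite Loewner energy, then $Y$ is Hilbert--Schmidt and $I^L(h)=12\log\det(XX^*)$.
\end{prop}

The factorization used below is the familiar one behind the metaplectic cocycle \cite{Segal}, and mixed determinants of this kind also appear in \cite{AST,Fan}. Theorem~\ref{Thm:Sqrt} is an analogue of Sra's triangle inequality for the log-determinant divergence of positive matrices \cite{Sra}. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms.

\begin{proof}[Proof of Theorem~\ref{Thm:Sqrt}]
Multiplying the matrices in \eqref{Eq:Blocks} in both orders gives $XX^*-YY^*=1$ and $X^*X-\overline Y^{\,*}\overline Y=1$. Thus $X$ is invertible, and $A:=X^{-1}Y$ and $B:=\overline YX^{-1}$ satisfy
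$$1-AA^*=(X^*X)^{-1},\qquad 1-B^*B=(XX^*)^{-1}.$$
The operators $X^*X$ and $XX^*$ are similar, and $t\le-\log(1-t)$ on $[0,1)$. So Proposition~\ref{Prop:Det} gives
\begin{align}\label{Ineq:HS}
12\|A\|_2^2\le I^L(h),\qquad 12\|B\|_2^2\le I^L(h).
\end{align}

Now let $h=h_1\circ h_2$, where $h_1$ and $h_2$ are the weldings of $\gamma$ and $\eta$. Since $C_h=C_{h_2}C_{h_1}$,
$$X=X_2X_1+Y_2\overline{Y_1}=X_2MX_1,\qquad M:=1+A_2B_1 .$$
Hence $XX^*$ is similar to $M(X_1X_1^*)M^*(X_2^*X_2)$. Each of these four factors differs from the identity by a trace-class operator, so
$$I^L(h)=I^L(h_1)+I^L(h_2)+24\log|\det M| .$$
Finally, $\log|\det M|\le\|A_2B_1\|_1\le\|A_2\|_2\|B_1\|_2$ by \cite[Chs.~2--3]{Simon}. By \eqref{Ineq:HS}, the term $24\log|\det M|$ is therefore at most $2\sqrt{I^L(h_1)I^L(h_2)}$.
\end{proof}

\begin{remark}\label{Rem:Sharp}
No constant smaller than $2$ is possible. Let $h_t(x):=x+t\psi(x)$, with $0\ne\psi\in C_c^\infty(\R)$ and $t$ small. For $k=\pm1,\pm2$ we have $\log(h_t^k)'=kt\psi'+O(t^2)$ in $C^1$, with supports in a fixed compact set, and hence also in $\calH$. The extension $x+iy\mapsto h_t^k(x)+iy$ has maximal dilatation tending to $1$ as $t\to0$, so the welded curves are $K_t$-quasicircles with $K_t\to1$. Theorem~\ref{Thm:W} then gives $I^L(h_t^k)\sim\frac12k^2t^2\|\psi'\|^2$. Thus $I^L(h_t\circ h_t)/I^L(h_t)\to4$.
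\end{remark}

\begin{thebibliography}{STW18}

\bibitem[Ahl06]{Ahlfors}
L.~V. Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed., Amer. Math. Soc., 2006.

\bibitem[AST24]{AST}
A.~Alekseev, S.~Shatashvili, and L.~Takhtajan, Berezin quantization, conformal welding and the Bott--Virasoro cocycle, \emph{Ann. Henri Poincar\'e} 25 (2024).

\bibitem[Dur70]{Duren}
P.~L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem[Fan26]{Fan}
S.~Fan, Cameron--Martin theorem for SLE welding measures, arXiv:2611.24875.

\bibitem[FVW26]{FVW}
S.~Fan, F.~Viklund, and Y.~Wang, On the Loewner energy of a welding homeomorphism, arXiv:2604.16737.

\bibitem[MY25]{MY}
T.~Mesikepp and Y.~Yang, On Loewner energy and curve composition, arXiv:2505.03630.

\bibitem[NS95]{NS}
S.~Nag and D.~Sullivan, Teichm\"uller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle, \emph{Osaka J. Math.} 32 (1995), 1--34.

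\bibitem[RW21]{RW}
S.~Rohde and Y.~Wang, The Loewner energy of loops and regularity of driving functions, \emph{Int. Math. Res. Not.} (2021).

\bibitem[Seg81]{Segal}
G.~Segal, Unitary representations of some infinite dimensional groups, \emph{Comm. Math. Phys.} 80 (1981), 301--342.

\bibitem[She18]{Shen}
Y.~Shen, Weil--Petersson Teichm\"uller space, \emph{Amer. J. Math.} 140 (2018), 1041--1074.

\bibitem[Sim05]{Simon}
B.~Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem[Sra16]{Sra}
S.~Sra, Positive definite matrices and the S-divergence, \emph{Proc. Amer. Math. Soc.} 144 (2016), 2787--2797.

\bibitem[ST20]{ST}
Y.~Shen and S.~Tang, Weil--Petersson Teichm\"uller space II: smoothness of flow curves of $H^{3/2}$-vector fields, \emph{Adv. Math.} 359 (2020); arXiv:1801.10361.

\bibitem[STW18]{STW}
Y.~Shen, S.~Tang, and L.~Wu, Weil--Petersson and little Teichm\"uller spaces on the real line, \emph{Ann. Acad. Sci. Fenn. Math.} 43 (2018), 935--943.

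\bibitem[TT06]{TT}
L.~A. Takhtajan and L.-P. Teo, Weil--Petersson metric on the universal Teichm\"uller space, \emph{Mem. Amer. Math. Soc.} 183 (2006), no.~861.

\bibitem[VW20]{VW}
F.~Viklund and Y.~Wang, Interplay between Loewner and Dirichlet energies via conformal welding and flow-lines, \emph{Geom. Funct. Anal.} 30 (2020), 289--321; arXiv:1903.08525.

\bibitem[Wan19]{Wang}
Y.~Wang, Equivalent descriptions of the Loewner energy, \emph{Invent. Math.} 218 (2019), 573--621.

\end{thebibliography}
\end{document}
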